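\documentclass[a4paper]{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title{Equidimensional isometric embeddings of spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adapting a definition of Gromov, we call a continuous map between spacetimes isometric if it takes every causal curve to a causal curve with the same proper time. We prove that for such maps the Nash--Kuiper embedding theorem holds in codimension zero: a short diffeomorphism is a limit of isometric homeomorphisms exactly when it does not decrease volume. Moreover, every globally hyperbolic spacetime admits an isometric homeomorphism onto a static product, and onto Minkowski space if its Cauchy hypersurfaces are diffeomorphic to $\R^n$. The maps are obtained from the Baire category theorem. They are locally bi-H\"older with every exponent below one, whereas a Lipschitz isometric homeomorphism is a smooth isometry.
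\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By the theorems of Nash \cite{Nash} and Kuiper \cite{Kuiper}, curvature is no obstruction to isometric embeddings of class $C^1$. A short embedding of a compact Riemannian manifold can be approximated by isometric embeddings as soon as the target has one dimension to spare.

When the dimensions agree, isometric maps of class $C^1$ are rigid. Gromov \cite[\S 2.4.10--11]{Gromov} recovered flexibility by asking only that the length of every rectifiable curve be preserved. Petrunin \cite{Petrunin} extended his theorem to a class of singular spaces, and Kirchheim, Spadaro and Sz\'ekelyhidi \cite{KSS} showed that the typical short map from a Riemannian $n$-manifold to $\R^n$ is isometric in this sense. All these maps fold. Indeed, an injective length-preserving map between Riemannian manifolds of the same dimension is a smooth local isometry, so that Riemannian geometry has no equidimensional \emph{embedding} theorem.

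The purpose of this paper is to show that Lorentzian geometry has one. A \emph{spacetime} is a connected, time-oriented, smooth Lorentzian manifold without boundary, of dimension $n+1\geq2$ and signature $(-,+,\dots,+)$. Causal, timelike and null vectors are always meant to be future directed, and we count $0$ as causal. We write
\[
|v|_g:=\sqrt{\max\{0,-g(v,v)\}}.
\]
A continuous curve $\gamma:[a,b]\to M$ is \emph{causal} if it is rectifiable for an auxiliary Riemannian metric and, in a Lipschitz parametrization, has causal velocity almost everywhere. Its length, or proper time, is $\ell_g(\gamma)=\int|\dot\gamma|_g$, computed in that parametrization. Gromov's definition now takes the following form.

\begin{definition}
A continuous map $f:(M,g)\to(N,h)$ between spacetimes is \emph{isometric} if, for every causal curve $\gamma$ in $M$, the curve $f\circ\gamma$ is causal and
\begin{equation}\label{e:isometric}
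\ell_h(f\circ\gamma)=\ell_g(\gamma).
\end{equation}
\end{definition}

The source of flexibility is already visible in the Minkowski plane. Let $\kappa$ be the Cantor function and consider the homeomorphism
\begin{equation}\label{e:example}
f(t,x)=\big(t+\kappa(t),\,x+\kappa(t)\big).
\end{equation}
The image of a causal curve $(t,x(t))$ has derivative $(1,\dot x)\,dt+(1,1)\,d\kappa$. The two terms are mutually singular and the second is null, so $f$ is isometric. Thus one can open a spacetime along a Cantor set of spacelike hypersurfaces and slide the pieces in a null direction without affecting any clock. We show that sufficiently many such operations remove all curvature. For instance, every globally hyperbolic spacetime with Cauchy hypersurface $\R^3$ is carried onto four-dimensional Minkowski space by a homeomorphism which preserves the proper time of every observer.

\medskip

The earlier embedding theorems need positive codimension. M\"uller and S\'anchez \cite{MS} proved that globally hyperbolic spacetimes embed smoothly and isometrically in Minkowski spaces of large dimension, and versions of the Nash--Kuiper theorem for indefinite metrics can be found in \cite[\S 2.4.9]{Gromov} and \cite{Bou}. In equal dimensions the known results are rigidity theorems. By the work of Hawking, King and McCarthy \cite{HKM} and of Malament \cite{Malament}, a bijection between strongly causal spacetimes is a smooth isometry if it preserves the Lorentzian distance or, when $n\geq2$, if it is a volume-preserving isomorphism of the chronological orders. We refer to \cite{Braun1,Braun2,BM} for recent developments. These hypotheses are symmetric in $f$ and $f^{-1}$. Condition \eqref{e:isometric} is one-sided, like the notion of causal map in \cite{GS}: causally unrelated events may have causally related images. Our results show that this makes all the difference, even if volume is preserved too.

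Three ingredients of the proof are taken from \cite{KSS}. Semicontinuity of length is used to describe the isometric maps as a $G_\delta$ set; perturbations are localized in cells whose faces are transversal to the curves of interest; and all curves are controlled at once by a calibration. The principle that a derivative can be prescribed almost everywhere at the price of a singular part goes back to Alberti \cite{Alberti}. What is new is the perturbation, a shear in a null direction which replaces the fold, together with a class of subsolutions that is stable under it. This class is unbounded and not convex. It is a semigroup of the kind studied in the theory of invariant cones, see \cite{HN}; the few facts we need about it are proved directly.

Two questions are left open. We identify the limits of isometric homeomorphisms only among short diffeomorphisms, and for other diffeomorphisms we have just a sufficient condition. We also do not know whether the maps can be chosen in $W^{1,1}_{\rm loc}$.

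\section{Statement of the main results}

Throughout, $(M,g)$ and $(N,h)$ are spacetimes of the same dimension $n+1$, and $\R^{1,n}$ is Minkowski space. The symbol $\|\cdot\|$ denotes auxiliary positive definite norms. In order to measure distances between maps, we regard $M$ and $N$ as closed submanifolds of some Euclidean space.

We fix an arbitrary nondecreasing function $\omega:(0,\infty)\to(0,\infty)$ such that
\begin{equation}\label{e:modulus}
\omega(t)/t\to\infty\quad\text{as }t\to0,
\end{equation}
and for compact sets $K$ we put
\[
\|u\|_{\omega,K}:=\sup_K\|u\|+\sup_{x\neq y\in K}\frac{\|u(x)-u(y)\|}{\omega(\|x-y\|)}.
\]
Let $\cH_\omega(M,N)$ be the set of homeomorphisms $f:M\to N$ for which all these seminorms of $f$ and of $f^{-1}$ are finite, with the topology of convergence of both $f$ and $f^{-1}$ in each seminorm. This space is completely metrizable, because locally uniform limits of mutually inverse maps are mutually inverse. For $\omega(t)=t\log(e+1/t)$ its elements are locally bi-H\"older with every exponent less than one.

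We begin with the global embedding problem.

\begin{theorem}[Equidimensional embedding]\label{t.global}
Let $(M,g)$ be globally hyperbolic, let $\Sigma$ be a smooth spacelike Cauchy hypersurface, and let $\sigma$ be any Riemannian metric on $\Sigma$. Then there is an isometric homeomorphism of class $\cH_\omega$ from $(M,g)$ onto $(\R\times\Sigma,-dT^2+\sigma)$.
\end{theorem}

\begin{corollary}\label{c.minkowski}
Every globally hyperbolic spacetime of dimension $n+1$ has an isometric map to $\R^{1,n}$. If $\Sigma$ is diffeomorphic to an open set $\Omega\subset\R^n$, the map can be chosen to be a homeomorphism onto $\R\times\Omega$.
\end{corollary}

For example, the Kruskal spacetime has an isometric homeomorphism onto the complement of a timelike line in $\R^{1,3}$.

Next we turn to approximation. As in Nash's theorem, a diffeomorphism $f:M\to N$ is called \emph{short} if $g-f^*h$ is positive definite; we also require that $f$ respect the time orientations. Because of the signature, such a map lengthens causal curves. We denote by $J_f>0$ its Jacobian with respect to the volume measures of $g$ and $h$. Diffeomorphisms are always smooth.

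\begin{theorem}[Nash--Kuiper in codimension zero]\label{t.nash}
For a short diffeomorphism $f:M\to N$ the following are equivalent:
\begin{itemize}
\item[(a)] $f$ is a locally uniform limit of injective isometric maps;
\item[(b)] $J_f\geq1$ everywhere;
\item[(c)] for every continuous $\delta:M\to(0,\infty)$ there is an isometric homeomorphism $F\in\cH_\omega(M,N)$ with $\|F-f\|\leq\delta$ on $M$.
\end{itemize}
If $J_f\equiv1$, then $F$ can be chosen to preserve volume as well.
\end{theorem}

No causality condition is assumed here. The last assertion has the following consequence, which applies to small neighbourhoods in any spacetime and to relatively compact regions of globally hyperbolic spacetimes with $\Sigma\cong\R^n$.

\begin{corollary}\label{c.volume}
Suppose that $M=\R\times\R^n$ and that the first coordinate $t$ satisfies $dt(v)>0$ for all causal $v\neq0$. Then every relatively compact connected open subset of $M$ has a topological embedding in $\R^{1,n}$ which is both isometric and volume preserving.
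\end{corollary}

The regularity in these statements is optimal: \eqref{e:modulus} allows every modulus of continuity weaker than the Lipschitz one, and the Lipschitz one is excluded.

\begin{theorem}[Lipschitz rigidity]\label{t.rigid}
A locally Lipschitz isometric homeomorphism $F:M\to N$ is a diffeomorphism with $F^*h=g$.
\end{theorem}

All our existence results come from one residuality theorem. Let $A$ be a linear isomorphism between time-oriented Lorentzian vector spaces which is \emph{strictly causal}, that is, takes nonzero causal vectors to timelike vectors. In suitable orthonormal bases, with timelike first vectors, $A=\diag(\lambda_0,\dots,\lambda_n)$ with $\lambda_0>\lambda_i>0$ for $i\geq1$ (Lemma~\ref{l.normal}). We call $A$ \emph{dominant} if
\begin{equation}\label{e:dominant}
\lambda_0>\prod_{i=1}^n\max\{\lambda_i,\lambda_i^{-1}\}.
\end{equation}
Note that $A$ is short if and only if $\lambda_0>1>\lambda_i$ for $i\geq1$. Hence a short map is dominant if and only if its Jacobian $J(A)=\lambda_0\cdots\lambda_n$ exceeds $1$. We consider two types of linear maps:
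\begin{itemize}
\item[(D)] dominant maps;
\item[(V)] short maps with Jacobian $1$.
\end{itemize}
A diffeomorphism is of type (D), respectively (V), if its differential is of that type at every point.

\begin{theorem}[Typical homeomorphisms]\label{t.typical}
Let $f_0:M\to N$ be a diffeomorphism of type {\rm(D)} or {\rm(V)} and let $\delta:M\to(0,\infty]$ be continuous. Let $X_0$ be the set of diffeomorphisms $f:M\to N$ of the same type with $\|f-f_0\|<\delta$ on $M$, and let $X$ be its closure in $\cH_\omega(M,N)$. Then the isometric maps are residual in $X$. In case {\rm(V)} all maps in $X$ preserve volume.
\end{theorem}

\section{Approximate isometric maps}\label{s.approx}

A covector $\xi$ is called \emph{causal} if $\xi(v)\geq0$ for all causal $v$, and \emph{timelike} if the inequality is strict for $v\neq0$.

\subsection{Semicontinuity}
The following fact is classical, cf.~\cite{BEE}. We recall the argument because our curves come with arbitrary continuous parametrizations.

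\begin{lemma}\label{l.usc}
If causal curves $\gamma_k:[a,b]\to M$ converge uniformly to $\gamma$, then $\gamma$ is causal and $\ell_g(\gamma)\geq\limsup_k\ell_g(\gamma_k)$.
\end{lemma}

\begin{proof}
Let $\eps>0$. Every point has a coordinate neighbourhood $U$ with a constant Lorentzian metric $\bar g$ such that each $g$-causal vector $v$ over $U$ is $\bar g$-causal and
\[
|v|_g\leq|v|_{\bar g}\leq|v|_g+\eps\|v\|.
\]
By shrinking $U$, the cone of $\bar g$ can be taken arbitrarily close to the cone of $g$ at the given point. After subdividing $[a,b]$, we may suppose that $\gamma$ and almost all $\gamma_k$ lie in one such $U$. The increments of $\gamma_k$ are $\bar g$-causal, hence so are those of $\gamma$. It follows that $\gamma$ is rectifiable and, by the freedom in the choice of $U$ and $\bar g$, causal. For every partition the reverse triangle inequality gives
\[
\ell_g(\gamma_k)\leq\sum_i|\gamma_k(t_{i+1})-\gamma_k(t_i)|_{\bar g}.
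\]
Letting $k\to\infty$ and then refining the partition, we get $\limsup_k\ell_g(\gamma_k)\leq\ell_{\bar g}(\gamma)\leq\ell_g(\gamma)+\eps\int\|\dot\gamma\|$.
\end{proof}

Let $\cE$ be the set of continuous maps $f:M\to N$ which take each causal curve $\gamma$ to a causal curve with $\ell_h(f\circ\gamma)\geq\ell_g(\gamma)$, endowed with locally uniform convergence. By Lemma~\ref{l.usc}, $\cE$ is closed under locally uniform limits.

\subsection{Boxes}
A \emph{box} is a compact set $Q\subset M$ which is identified with $[0,1]^{n+1}$ by a chart, defined near $Q$, all of whose differentials $dx^0,\dots,dx^n$ are timelike. Timelike covectors form an open cone, so the interiors of countably many boxes cover $M$. For each box there is $c>0$ such that
\begin{equation}\label{e:box}
dx^i(v)\geq c\,\|v\|\quad\text{for all $i$ and all causal $v$ over $Q$},
\end{equation}
where $\|\cdot\|$ is the Euclidean norm of the chart. Therefore a causal curve in $Q$ has the following properties:
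\begin{itemize}
\item[(B1)] its part in a slab $\{a\leq x^i\leq b\}$ has Euclidean length at most $(b-a)/c$, and in particular its total Euclidean length is at most $1/c$;
\item[(B2)] the set of times it spends in a given coordinate subcube is an interval.
\end{itemize}

\subsection{Openness}
Let $\Gamma_Q$ be the set of causal curves $\gamma:[0,1]\to Q$ with Lipschitz constant at most $1/c$. By (B1) it contains a reparametrization of every causal curve in $Q$. By Lemma~\ref{l.usc} it is compact in the uniform norm, and $\ell_g$ is a bounded upper semicontinuous function on it. Hence the functions
\[
\ell_k(\gamma):=\frac1k+\max_{\gamma'\in\Gamma_Q}\big(\ell_g(\gamma')-k\|\gamma-\gamma'\|_{C^0}\big)
\]
are continuous, satisfy $\ell_k\geq\ell_g+1/k$, and converge pointwise to $\ell_g$.

\begin{definition}
The set of \emph{$k$-approximate isometric maps} in $Q$ is
\[
\cF_k(Q):=\big\{f\in\cE:\ \ell_h(f\circ\gamma)<\ell_k(\gamma)\ \text{ for all }\gamma\in\Gamma_Q\big\}.
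\]
\end{definition}

\begin{lemma}\label{l.open}
Each $\cF_k(Q)$ is open in $\cE$. If the interiors of the boxes $Q_j$ cover $M$, then every map in $\bigcap_{j,k}\cF_k(Q_j)$ is isometric.
\end{lemma}

\begin{proof}
Suppose that $f_i\to f$ in $\cE$ and that $\ell_h(f_i\circ\gamma_i)\geq\ell_k(\gamma_i)$ for some $\gamma_i\in\Gamma_Q$. Along a subsequence $\gamma_i\to\gamma\in\Gamma_Q$, and then $f_i\circ\gamma_i\to f\circ\gamma$ uniformly. Lemma~\ref{l.usc} and the continuity of $\ell_k$ give $\ell_h(f\circ\gamma)\geq\ell_k(\gamma)$. So the complement of $\cF_k(Q)$ is closed.

A map in the intersection satisfies $\ell_h(f\circ\gamma)\leq\ell_g(\gamma)$ for all causal curves in each $Q_j$, and the opposite inequality holds because $f\in\cE$. Every causal curve splits into finitely many arcs of this kind.
\end{proof}

\section{Dominant maps and null shears}\label{s.linear}

In this section $(E,g)$ and $(E',h)$ are time-oriented Lorentzian vector spaces of dimension $n+1$. Linear isometries are understood to preserve the time orientation.

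\begin{lemma}\label{l.normal}
Let $A:E\to E'$ be a strictly causal isomorphism. There are orthonormal bases, with timelike first vectors, in which $A=\diag(\lambda_0,\dots,\lambda_n)$ with $\lambda_0>\lambda_i>0$ for $i\geq1$. Moreover $|Av|_h\geq\lambda_0|v|_g$ for all causal $v$. Dominance and shortness are open conditions on $(A,g,h)$.
\end{lemma}

\begin{proof}
By compactness $|Av|_h\geq c\|v\|$ for causal $v$, with some $c>0$. Hence $|Av|_h$ attains its minimum $\lambda_0$ among unit timelike vectors, at some $e_0$. The first variation shows that $A$ maps $e_0^\perp$ onto $(Ae_0)^\perp$. Both spaces are Euclidean, and the singular value decomposition provides the remaining basis vectors $e_i$. Since $A(e_0+e_i)$ is timelike, $\lambda_0>\lambda_i$. Finally, strict causality is an open condition, and the $\lambda_i^2$ are the eigenvalues of $A^*h$ relative to $g$, with $\lambda_0^2$ the largest. They therefore depend continuously on $(A,g,h)$.
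\end{proof}

In particular, diffeomorphisms of type (D) or (V) belong to $\cE$.

\begin{definition}
A \emph{null shear} is a linear map $S=\Id+\zeta\otimes\xi$, that is, $Sv=v+\xi(v)\zeta$, where $\zeta$ is a null vector and $\xi$ is a causal covector. Its Jacobian is $1+\xi(\zeta)\geq1$. We call $S$ \emph{unimodular} if $\xi(\zeta)=0$.
\end{definition}

A null shear of $E'$ preserves the sets of causal and of timelike vectors, in the sense that it maps each into itself, and
\begin{equation}\label{e:shear}
h(Sv,Sv)=h(v,v)+2\,\xi(v)\,h(\zeta,v).
\end{equation}
The next two lemmas say that our two types of maps are generated by null shears and are stable under them.

\begin{lemma}\label{l.factor}
Let $D=\diag(d_0,\dots,d_n)$ in an orthonormal basis of $E'$ with timelike first vector, where $d_i>0$ and $d_0\geq\prod_{i\geq1}\max\{d_i,d_i^{-1}\}$. Then
\[
D=S_1\cdots S_m\,L
\]
with null shears $S_j$ and an isometry $L$. If $J(D)=1$ and $d_i\leq1$ for $i\geq1$, the shears can be taken unimodular.
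\end{lemma}

\begin{proof}
Let $D_i(a,b)$ act as $\diag(a,b)$ on the span of $e_0,e_i$ and as the identity on its orthogonal complement. Then $D$ is a product of maps $D_i(a,a)$ and $D_i(a,1/a)$ with $a\geq1$. Indeed, we take one factor $D_i(\max\{d_i,d_i^{-1}\},d_i)$ for each $i\geq1$, and what is left has the form $D_1(a^2,1)=D_1(a,a)D_1(a,1/a)$. Under the additional hypothesis only factors $D_i(a,1/a)$ are needed.

Put $\zeta_\pm=e_0\pm e_i$ and $\xi_\pm=(e^0\pm e^i)/2$, where $e^j$ is the dual basis. Then
\[
D_i(a,a)=\big(\Id+(a-1)\,\zeta_+\otimes\xi_+\big)\big(\Id+(a-1)\,\zeta_-\otimes\xi_-\big).
\]
With $p=(a+a^{-1})/2$ and $q=(a-a^{-1})/2\geq0$, so that $p^2-q^2=1$, the matrix of $D_i(a,1/a)$ in the basis $\zeta_+,\zeta_-$ is
\[
\begin{pmatrix}p&q\\ q&p\end{pmatrix}
=\begin{pmatrix}1&0\\ q/p&1\end{pmatrix}
\begin{pmatrix}p&0\\ 0&1/p\end{pmatrix}
\begin{pmatrix}1&q/p\\ 0&1\end{pmatrix}.
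\]
The outer factors are the unimodular null shears $\Id+\frac qp\,\zeta_\mp\otimes\xi_\pm$, and the middle one is a boost. A conjugate of a (unimodular) null shear by an isometry is again one, so all boosts can be moved to the right.
\end{proof}

\begin{lemma}\label{l.stable}
Let $A:E\to E'$ be linear.
\begin{itemize}
\item[(i)] If $A$ is dominant and $\Pi$, $\Pi'$ are products of null shears of $E$, $E'$ respectively, then $\Pi'A\,\Pi$ is dominant.
\item[(ii)] If $A$ is of type {\rm(V)} and $S$ is a unimodular null shear of $E'$, then $SA$ is of type {\rm(V)}.
\end{itemize}
\end{lemma}

\begin{proof}
For (ii), a causal covector vanishing on $\zeta$ has the form $\xi=-t\,h(\zeta,\cdot)$ with $t\geq0$. Then $S^*h\leq h$ by \eqref{e:shear}, and $J(S)=1$.

For (i), let $W$ be a subspace containing a timelike vector. If an isomorphism $B$ takes timelike vectors to timelike vectors, let $J_W(B)$ be the Jacobian of $B:W\to BW$ for the induced metrics. We claim that
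\begin{equation}\label{e:JW}
J_W(B)^2\geq J(B)\quad\text{for all such }W
\end{equation}
when $B=\Id+\zeta\otimes\xi$ is a null shear, say of $E'$. Write $\xi=-h(z,\cdot)$ with $z$ causal, and split $z=z_W+z_\perp$ and $\zeta=\zeta_W+\zeta_\perp$ according to $W\oplus W^\perp$. As $h$ is positive definite on $W^\perp$, the vectors $z_W,\zeta_W$ are causal and
\[
h(z_\perp,z_\perp)\leq|z_W|_h^2,\qquad h(\zeta_\perp,\zeta_\perp)=|\zeta_W|_h^2.
\]
Put $a=-h(z_W,\zeta_W)$ and $b=|z_W|_h|\zeta_W|_h$. The reverse Cauchy--Schwarz inequality in $W$ gives $a\geq b$, and the usual one in $W^\perp$ gives $|h(z_\perp,\zeta_\perp)|\leq b$. By \eqref{e:shear}, the form $B^*h$ is represented on $W$ by the operator
\[
\Id-\zeta_W\otimes h(z_W,\cdot)-z_W\otimes h(\zeta_W,\cdot),
\]
whose determinant is $(1+a)^2-b^2$. Thus
\[
J_W(B)^2=(1+a-b)(1+a+b)\geq1+a+b\geq1+a-h(z_\perp,\zeta_\perp)=J(B),
\]
as claimed.

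Inequality \eqref{e:JW} holds for isometries and is preserved under composition. By Lemma~\ref{l.factor} it therefore holds for every $B$ in the open set $\{\Pi'A\,\Pi: A\text{ dominant}\}$. Such a $B$ is strictly causal. Diagonalize it as in Lemma~\ref{l.normal}, and let $W$ be spanned by $e_0$ and those $e_i$ with $\lambda_i<1$. Then \eqref{e:JW} reads $\lambda_0\geq\prod_{i\geq1}\max\{\lambda_i,\lambda_i^{-1}\}$. Equality cannot occur, since we could decrease $\lambda_0$ slightly without leaving the open set.
\end{proof}

\section{Density}\label{s.density}

This section is devoted to the following approximation result.

\begin{proposition}\label{p.density}
Let $f:M\to N$ be a diffeomorphism of type {\rm(D)} or {\rm(V)}, let $Q$ be a box and let $k\geq1$. Then there are diffeomorphisms $f_r\in\cF_k(Q)$ of the same type, defined for small $r>0$ and equal to $f$ outside $Q$, such that $f_r\to f$ in $\cH_\omega(M,N)$ as $r\to0$.
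\end{proposition}

\subsection{Iterated shears}
We first treat a linear map between flat spaces. The perturbation is a composition of smooth versions of \eqref{e:example}. The parameter $s$ will be used to switch it off, and the function $\psi$ is the calibration.

\begin{proposition}\label{p.model}
Let $A:E\to E'$ be of type {\rm(D)} or {\rm(V)} and let $\eps>0$. There are a smooth map $[0,1]\times E\to E'$, $(s,x)\mapsto u_s(x)$, and a function $\psi\in C^1(E)$ such that:
\begin{itemize}
\item[(i)] $u_0=A$, and $u_s(x)-Ax$ is bounded, as are all its derivatives in $(s,x)$;
\item[(ii)] all the maps $Du_s(x)$ lie in a compact set $\cK$ of linear maps of the same type as $A$;
\item[(iii)] $\psi$ and $d\psi$ are bounded and, for all $x\in E$ and all causal $v$,
\[
|Du_1(x)v|_h\leq|v|_g+\eps\|v\|+d\psi(x)v.
\]
\end{itemize}
\end{proposition}

\begin{proof}
\noindent{\bf Step 1: Factorization.}
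Write $A=\diag(\lambda_i)$ and let $B=\diag(\lambda_i^\tau):E\to E'$ in the same bases, with $0<\tau<1$. Then $B$ has the same type as $A$. For small $\tau$ we have $|Bv|_h\leq|v|_g+\frac\eps2\|v\|$ for all $v$. Lemma~\ref{l.factor}, applied to $\diag(\lambda_i^{1-\tau})$, gives
\[
A=S_1\cdots S_m\,LB,
\]
where the null shears $S_j$ are unimodular in case (V). The conclusion of the proposition holds for $LB$ and $\eps/2$, with $u_s=LB$ and $\psi=0$.

By induction it is enough to prove the following. Suppose that the conclusion holds for $\hat A$ and $\hat\eps$, with $\hat u$ and $\hat\psi$. Let $S=\Id+\zeta\otimes\xi$ be a null shear with $\xi\neq0$, unimodular in case (V). Then the conclusion holds for $S\hat A$ and any number larger than $\hat\eps$.

\medskip
\noindent{\bf Step 2: Concentration of one shear.}
Let $\rho:\R\to[0,\infty)$ be smooth and $1$-periodic with mean $1$, and put $\theta=\int_0^1\sqrt\rho$. By concentrating $\rho$ on a short interval we can make $\theta$ as small as we wish. Let $\phi$ and $\vartheta$ be periodic primitives of $\rho-1$ and $\sqrt\rho-\theta$, respectively. We define
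\[
u_s:=S\hat u_s+s\,\phi\big(\xi(\hat u_s)\big)\,\zeta.
\]
Property (i) is inherited from $\hat u$, all of whose derivatives of positive order are bounded. Moreover,
\[
Du_s=\big(\Id+t\,\zeta\otimes\xi\big)D\hat u_s,\qquad t=1-s+s\,\rho\big(\xi(\hat u_s)\big)\in[0,\max\rho],
\]
so (ii) follows from Lemma~\ref{l.stable}.

\medskip
\noindent{\bf Step 3: The calibration.}
Let $v$ be causal and $w=D\hat u_1(x)v$. For $\|v\|=1$ the vectors $w$ stay in a compact set of timelike vectors, on which $\xi$ is positive. Hence there is a constant $C$, independent of $x$, $v$ and $\rho$, with
\[
-2h(\zeta,w)\leq C^2\,\xi(w)\qquad\text{and}\qquad 0\leq\xi(w)\leq C\|v\|.
\]
By \eqref{e:shear}, with $\rho$ evaluated at $\xi(\hat u_1(x))$,
\begin{align*}
|Du_1(x)v|_h&\leq|w|_h+C\sqrt\rho\;\xi(w)\\
&=|w|_h+C\theta\,\xi(w)+C\,d(\vartheta\circ\xi\circ\hat u_1)(x)v\\
&\leq|v|_g+(\hat\eps+C^2\theta)\|v\|+d\psi(x)v,
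\end{align*}
where $\psi:=\hat\psi+C\,\vartheta\circ\xi\circ\hat u_1$. Choosing $\theta$ small completes the induction.
\end{proof}

\subsection{Localization}
We now transplant this construction to a small cube of a curved spacetime. In case (V) the volume form has to be corrected afterwards. For this we use Moser's method \cite{Moser} and the following property of Bogovski\u\i's operator \cite[\S3]{CM}. If $P$ is an open cube and $b\in C_c^\infty(P)$ has integral zero, then $b=\dv Y$ for a vector field $Y\in C_c^\infty(P)$ with
\begin{equation}\label{e:bog}
\|Y\|_{C^{1,1/2}}\leq C_P\,\|b\|_{C^{0,1/2}}.
\end{equation}

\begin{lemma}\label{l.local}
Let $f$ and $Q$ be as in Proposition~\ref{p.density}, let $p\in Q$ and let $\eps>0$. There are a neighbourhood $U$ of $p$ and a constant $C$ with the following property. For every open coordinate cube $P$ with $\bar P\subset U\cap Q$, every compact $P'\subset P$ and all small $r>0$, there are a diffeomorphism $f_r:M\to N$ of the same type as $f$ and a function $\psi_r\in C^1(P)$ such that:
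\begin{itemize}
\item[(i)] $f_r=f$ outside a compact subset of $P$;
\item[(ii)] $f_r\to f$ and $\psi_r\to0$ uniformly as $r\to0$;
\item[(iii)] $\|Df_r\|\leq C$ and $\|(Df_r)^{-1}\|\leq C$ on $P$;
\item[(iv)] $|Df_r\,v|_h\leq|v|_g+2\eps\|v\|+d\psi_r(v)$ for all causal $v$ over $P'$.
\end{itemize}
\end{lemma}

\begin{proof}
\noindent{\bf Step 1: Choice of the neighbourhood.}
We use the chart of $Q$ and a chart of $N$ around $f(p)$. Let $E$ and $E'$ be $\R^{n+1}$ with the forms $g_p$ and $h_{f(p)}$, and apply Proposition~\ref{p.model} to $A=Df(p)$. There is $\eta>0$ such that the following holds for all points $x,y$ and matrices $Z,R$ for which $\|x-p\|$, $\|y-f(p)\|$, $\|Z-\Id\|$ and $\|R\|$ are less than $\eta$.
\begin{itemize}
\item[(a)] For $G\in\cK$, the map $GZ+R$ is dominant in case (D), and short in case (V), with respect to $g_x$ and $h_y$. These maps and their inverses are uniformly bounded.
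\item[(b)] For all $w\in E$ and all $g_x$-causal $v$,
\[
|Du_1(w)Zv|_{h_y}\leq|v|_{g_x}+2\eps\|v\|+d\psi(w)Zv.
\]
\end{itemize}
Indeed, (a) follows from Lemma~\ref{l.normal} and the compactness of $\cK$. For (b) we may take $\|v\|=1$. The pairs $(Du_1(w),d\psi(w))$ form a bounded set, and the inequality of Proposition~\ref{p.model}(iii) persists on its closure. All terms in (b) are continuous, and limits of $g_x$-causal vectors as $x\to p$ are $g_p$-causal. So (b) follows by compactness.

Put $z=A^{-1}\circ f$, and choose $U$ so that $\|x-p\|$, $\|f(x)-f(p)\|$ and $\|Dz(x)-\Id\|$ are less than $\eta/2$ on $U$.

\medskip
\noindent{\bf Step 2: The perturbation.}
Take $\chi\in C_c^\infty(P;[0,1])$ with $\chi=1$ near $P'$. Set
\[
\tilde f_r(x):=r\,u_{\chi(x)}\big(z(x)/r\big)\quad\text{for }x\in P,
\]
and $\tilde f_r=f$ elsewhere. By Proposition~\ref{p.model}(i), $\tilde f_r=f$ off $\supp\chi$ and $\tilde f_r-f=O(r)$. Furthermore,
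\begin{equation}\label{e:Df}
D\tilde f_r=Du_\chi(z/r)\,Dz+r\,(\de_su)_\chi(z/r)\otimes d\chi.
\end{equation}
The last term is $O(r)$, so by (a) $\tilde f_r$ is a local diffeomorphism for small $r$. For small $r$ the map $f^{-1}\circ\tilde f_r$ sends $P$ into itself. Extended by the identity, it is a proper local diffeomorphism of $\R^{n+1}$, hence a diffeomorphism. Therefore $\tilde f_r:M\to N$ is a diffeomorphism and $\tilde f_r(P)=f(P)$.

\medskip
\noindent{\bf Step 3: Correction of the volume.}
In case (D) let $\Phi_r$ be the identity. In case (V) let $\mu$ and $\mu_r$ be the coordinate densities on $P$ of $\vol_g=f^*\vol_h$ and of $\tilde f_r^*\vol_h$. The function $\mu_r-\mu$ is supported in $\supp\chi$ and has integral zero. Since $|\det Du_s|=|\det A|$, the first term on the right of \eqref{e:Df} has determinant $\pm\det Df$. That term is bounded, with derivative $O(1/r)$, while the second term and $\tilde f_r-f$ are $O(r)$, with bounded derivatives. It follows that
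\[
\|\mu_r-\mu\|_{C^0}=O(r),\qquad\|\mu_r-\mu\|_{C^1}=O(1),
\]
and so $\|\mu_r-\mu\|_{C^{0,1/2}}=O(\sqrt r)$. By \eqref{e:bog} there is $Y_r\in C_c^\infty(P)$ with $\dv Y_r=\mu-\mu_r$ and $\|Y_r\|_{C^1}=O(\sqrt r)$. Let $\Phi_r$ be the flow, from time $0$ to time $1$, of
\[
\frac{Y_r}{(1-t)\mu+t\mu_r}.
\]
The pull-back of $\big((1-t)\mu+t\mu_r\big)dx$ by this flow does not depend on $t$, whence $\Phi_r^*(\mu_r\,dx)=\mu\,dx$. The vector field tends to zero in $C^1$, uniformly in $t$, so $\Phi_r$ tends to the identity in $C^1$.

\medskip
\noindent{\bf Step 4: Conclusion.}
In both cases define
\[
f_r:=\tilde f_r\circ\Phi_r,\qquad\psi_r:=r\,\psi\big(z\circ\Phi_r/r\big).
\]
Then (i) and (ii) hold, and in case (V) $f_r$ preserves volume. For $x\in P$ put $w=z(\Phi_r(x))/r$ and $Z=D(z\circ\Phi_r)(x)$. By \eqref{e:Df},
\[
Df_r(x)=Du_{\chi(\Phi_r(x))}(w)\,Z+R,\qquad d\psi_r(x)=d\psi(w)\,Z,
\]
where $R=O(r)$, and $\|Z-\Id\|<\eta$ for small $r$. Now (a), with $y=f_r(x)$, shows that $f_r$ has the required type and satisfies (iii), with a constant independent of $P$, $P'$ and $r$. If $x\in P'$ and $r$ is small, then $\chi=1$ near $\Phi_r(x)$ and $R=0$. Thus (iv) follows from (b).
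\end{proof}

\subsection{Proof of Proposition~\ref{p.density}}
Let $c$ be as in \eqref{e:box} and let $\eps=c/(8k)$. Cover $Q$ by finitely many of the neighbourhoods given by Lemma~\ref{l.local}. Divide $Q$ into $j^{n+1}$ congruent cubes, with interiors $P_\alpha$, where $j$ is so large that each $\bar P_\alpha$ lies in one of these neighbourhoods. For small $\theta>0$ let $P'_\alpha\subset P_\alpha$ be the concentric closed cube at distance $\theta$ from $\de P_\alpha$.

Apply the lemma to every pair $P'_\alpha\subset P_\alpha$, obtaining maps $f_{r,\alpha}$ and functions $\psi_{r,\alpha}$. Let $f_r=f_{r,\alpha}$ on $P_\alpha$ and $f_r=f$ elsewhere. Since $f_{r,\alpha}(P_\alpha)=f(P_\alpha)$, this is a diffeomorphism of the same type as $f$. By (iii) we have $|Df_r\,v|_h\leq C\|v\|$ over $Q$, with $C$ independent of $\theta$ and $r$.

Let $\gamma\in\Gamma_Q$. By (B2), $\gamma^{-1}(P'_\alpha)$ is an interval, and we integrate (iv) over it. The rest of $\gamma$ lies in the $(n+1)(j+1)$ slabs $\{|x^i-l/j|\leq\theta\}$, where we use (B1). Altogether,
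\[
\ell_h(f_r\circ\gamma)\leq\ell_g(\gamma)+\frac{2\eps}{c}+2\sum_\alpha\|\psi_{r,\alpha}\|_{C^0}+\frac{2C(n+1)(j+1)\,\theta}{c}.
\]
The second term on the right equals $1/(4k)$. Fix $\theta$ so that the last term is at most $1/(4k)$. For all small $r$ the third term is at most $1/(4k)$ as well. Then $\ell_h(f_r\circ\gamma)<\ell_g(\gamma)+1/k\leq\ell_k(\gamma)$, that is, $f_r\in\cF_k(Q)$.

Finally, $f_r-f$ and $f_r^{-1}-f^{-1}$ are supported in $Q$ and $f(Q)$, respectively. They are bounded by numbers $a_r\to0$ and, on any compact set, have a Lipschitz constant $L$ independent of $r$. Their $\omega$-seminorms on that set are thus at most
\[
a_r+\sup_{t>0}\frac{\min\{Lt,2a_r\}}{\omega(t)},
\]
which tends to zero by \eqref{e:modulus}. \qed

\section{Typical homeomorphisms}\label{s.typical}

We can now prove Theorem~\ref{t.typical} and the existence part of Theorem~\ref{t.nash}.

\begin{proof}[Proof of Theorem~\ref{t.typical}]
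The space $X$ is nonempty and completely metrizable. Since $X_0\subset\cE$ and $\cE$ is closed, $X\subset\cE$. By Lemma~\ref{l.open}, each set $\cF_k(Q)\cap X$ is open in $X$.

Let $f\in X_0$. The maps $f_r$ of Proposition~\ref{p.density} differ from $f$ only on the compact set $Q$, where they converge uniformly. So they belong to $X_0$ for small $r$, and $\cF_k(Q)\cap X$ is dense in $X$. Choose countably many boxes $Q_j$ whose interiors cover $M$. Then $X\cap\bigcap_{j,k}\cF_k(Q_j)$ is residual, and it consists of isometric maps by Lemma~\ref{l.open}.

In case (V), let $f_i\in X_0$ converge to $F\in X$ and let $\varphi\in C_c(N)$. The functions $\varphi\circ f_i$ converge uniformly to $\varphi\circ F$, and their supports stay in a compact set because the inverses converge too. Hence $\int\varphi\circ F\,d\vol_g=\int\varphi\,d\vol_h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.nash}, {\rm(b)$\Rightarrow$(c)}]
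If $J_f\equiv1$, then $f$ is of type (V), and Theorem~\ref{t.typical} gives both (c) and the last assertion. Otherwise it suffices, by the same theorem, to find a short diffeomorphism $f'$ with $J_{f'}>1$ and $\|f'-f\|\leq\delta/2$ everywhere.

Choose nonempty open sets $W\subset\subset W'\subset\subset\{J_f>1\}$ and $b\in C_c^\infty(W)$ with $\int b\,d\vol_g=1$. Let $b_j\in C_c^\infty(M)$ be nonnegative functions such that the sets $\{b_j>0\}$ cover $M$. As $M$ is connected, there are compactly supported vector fields $Y_j$ with
\[
\dv_gY_j=b_j-b\int b_j\,d\vol_g.
\]
If $\eps_j>0$ decrease fast enough, $Y=\sum\eps_jY_j$ is smooth and lies in any prescribed neighbourhood of zero in the fine $C^1$ topology. Also $\dv_gY>0$ outside $W$.

Take $Y$ so small that its flow $\Phi_t$ is complete, that $f'=f\circ\Phi_1$ is short and within $\delta/2$ of $f$, and that orbit segments of duration one which meet $W$ stay in $W'$. We have
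\[
J_{f'}(x)=J_f(\Phi_1(x))\,\exp\int_0^1\dv_gY(\Phi_t(x))\,dt.
\]
If the orbit segment misses $W$, the right-hand side exceeds $1$ because the integral is positive. If it meets $W$, the same is true once $|\dv_gY|<\inf_{W'}\log J_f$ on $W'$.
\end{proof}

The implication (c)$\Rightarrow$(a) is obvious. The remaining one is proved in the next section.

\section{Obstructions}\label{s.obstructions}

Both the volume constraint and the rigidity theorem rest on the following observation.

\begin{lemma}\label{l.ae}
An isometric map $F:M\to N$ is differentiable almost everywhere, and $DF$ is almost everywhere a linear isometry.
\end{lemma}

\begin{proof}
The statement is local. Choose coordinates on $N$ with timelike differentials, and a small convex chart of $M$ on which all constant vectors in some open cone $K$ are timelike. Each component of $F$ is nondecreasing in the directions of $K$. With respect to a basis contained in $K$ it is monotone in each variable, and such functions are differentiable almost everywhere \cite{CC}.

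Fix $v\in K$ and let $\beta(s)=F(x+sv)$, a continuous curve of bounded variation. Let $\nu$ be the total variation of the measure $d\beta$. The proper time of $\beta$ over an interval $I$ is $\int_I|d\beta/d\nu|_h\,d\nu$, and the absolutely continuous part of this measure has density $|\beta'(s)|_h$. By \eqref{e:isometric} the same measure equals $|v|_g\,ds$. Fubini's theorem now gives $|DF\,v|_h=|v|_g>0$ almost everywhere. Letting $v$ run through a countable dense subset of $K$, we conclude that the quadratic forms $(DF)^*h$ and $g$ agree almost everywhere. The time orientation is preserved by the monotonicity of the components.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.nash}, {\rm(a)$\Rightarrow$(b)}]
Let $F_i\to f$ be injective and isometric, and let $K\subset M$ be compact. The set where $F_i$ is differentiable is a countable union of measurable sets on which $F_i$ is Lipschitz \cite[3.1.8]{Federer}. So the area formula and Lemma~\ref{l.ae} give $\vol_hF_i(K)\geq\vol_gK$. Every neighbourhood of $f(K)$ contains $F_i(K)$ for large $i$. Hence $\vol_hf(K)\geq\vol_gK$ for all $K$, which means $J_f\geq1$.
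\end{proof}

For the rigidity we use the theorem of Hawking, King and McCarthy in the following form, see \cite[Theorem 4.17]{BEE} or \cite[Theorem 23]{BM}: a bijection between strongly causal spacetimes which preserves the Lorentzian distance is a smooth isometry. Here the distance from $x$ to $y$ is the supremum of the lengths of causal curves from $x$ to $y$, or zero if there are none.

\begin{proof}[Proof of Theorem~\ref{t.rigid}]
By Lemma~\ref{l.ae}, $DF$ is a locally bounded field of linear isometries, so $(DF)^{-1}$ is locally bounded as well. In small charts $F$ is therefore quasiconformal. Its inverse is then quasiconformal too, and in particular of class $W^{1,n+1}_{\rm loc}$ \cite{Vaisala}. Since $F$ maps null sets to null sets, $D(F^{-1})=(DF)^{-1}\circ F^{-1}$ almost everywhere. Thus $F^{-1}$ is locally Lipschitz.

Let $\beta$ be a Lipschitz causal curve in $N$. We claim that the Lipschitz curve $\gamma=F^{-1}\circ\beta$ is causal. Let $\gamma$ be differentiable at $s$, and let $t$ be any smooth function near $\gamma(s)$ with timelike differential. Near $\beta(s)$, the differential of $t\circ F^{-1}$ lies almost everywhere in a compact set of timelike covectors. By convexity of the timelike cone, the mollifications of $t\circ F^{-1}$ at small scales have timelike differentials there. So $t\circ F^{-1}$ is nondecreasing along $\beta$, and $dt(\dot\gamma(s))\geq0$. Since $t$ is arbitrary, $\dot\gamma(s)$ is causal.

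It follows that, for every connected open $U\subset M$, the map $F$ induces a length-preserving bijection between the causal curves of $U$ and those of $F(U)$. It therefore preserves the Lorentzian distances of these two spacetimes. If $U$ is small, both are strongly causal, and the quoted theorem applies.
\end{proof}

\section{Isometric embedding of globally hyperbolic spacetimes}\label{s.global}

It remains to produce diffeomorphisms to which Theorem~\ref{t.typical} applies. We need two facts about a globally hyperbolic spacetime $(M,g)$.
\begin{itemize}
\item[(G1)] By Bernal and S\'anchez \cite{BS}, $M=\R\times\Sigma$ with $g=-\beta\,dt^2+g_t$. Here $\beta>0$ is smooth, the $g_t$ are Riemannian metrics, $\de_t$ is future directed, and the slices are Cauchy hypersurfaces. Any two smooth spacelike Cauchy hypersurfaces are diffeomorphic.
\item[(G2)] By Bernard and Suhr \cite[Theorem 3 and the discussion following it]{BeSu}, for every Riemannian metric $\hat g$ on $M$ there is a smooth function $T$ with $dT(v)\geq\sqrt{\hat g(v,v)}$ for all causal $v$.
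\end{itemize}

\begin{proof}[Proof of Theorem~\ref{t.global}]
By Theorem~\ref{t.typical} we only have to find a dominant diffeomorphism of $M$ onto $(\R\times\Sigma,-dT^2+\sigma)$. Use the splitting (G1). At the point $(t,x)$, let $\lambda_1^2,\dots,\lambda_n^2$ be the eigenvalues of $\sigma$ relative to $g_t$, with $\lambda_i>0$. Choose a smooth function $\Lambda$ on $M$ with
\[
\Lambda>\sqrt\beta\,\prod_{i=1}^n\max\{\lambda_i,\lambda_i^{-1}\}.
\]
The linear map $A$ which sends $\de_t$ to $\Lambda\de_T$ and is the identity on $T_x\Sigma$ is then dominant.

Apply (G2) to a complete Riemannian metric $\hat g\geq\Lambda^2dt^2$, and set
\[
f_0(t,x):=\big(T(t,x),x\big).
\]
Each line $\R\times\{x\}$ has infinite $\hat g$-length in both directions, so $T$ maps it diffeomorphically onto $\R$. Hence $f_0$ is a diffeomorphism. The covector $\xi=\Lambda^{-1}dT-dt$ is causal, and
\[
Df_0=A\circ\big(\Id+\de_t\otimes\xi\big).
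\]
Write $\de_t=\zeta_1+\zeta_2$ with null vectors $\zeta_1,\zeta_2$. Then
\[
\Id+\de_t\otimes\xi=\Big(\Id+\frac{\zeta_1}{1+\xi(\zeta_2)}\otimes\xi\Big)\big(\Id+\zeta_2\otimes\xi\big)
\]
is a product of two null shears. By Lemma~\ref{l.stable}(i), $Df_0$ is dominant.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.minkowski}]
For the second assertion, take for $\sigma$ the pull-back of the Euclidean metric of $\Omega$. For the first, take any $\sigma$. By \cite[\S2.4.11]{Gromov} or \cite[Theorem 2.4]{KSS} there is a map $\iota:(\Sigma,\sigma)\to\R^n$ which preserves the length of every rectifiable curve. It preserves the speed of a Lipschitz curve at almost every time, so $(T,x)\mapsto(T,\iota(x))$ is an isometric map from the static product to $\R^{1,n}$. Compose it with the homeomorphism of Theorem~\ref{t.global}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.volume}]
Let $U$ be the given subset, and let $\mu$ be the density of $\vol_g$ in the coordinates $(t,x)$. Put
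\[
y(t,x):=\Big(\int_0^{x^1}\mu(t,s,x^2,\dots,x^n)\,ds,\ x^2,\dots,x^n\Big).
\]
For every $R>0$ the map $f_R=(R^nt,R^{-1}y)$ is a smooth embedding of $M$ in $(\R^{1,n},h)$ with Jacobian $1$, and
\[
g-f_R^*h=g+R^{2n}dt^2-R^{-2}\sum_i(dy^i)^2.
\]
Since $g$ is positive definite on $\ker dt$, the form $g+R^{2n}dt^2$ is positive definite on the compact set $\bar U$ for large $R$, and it increases with $R$. So $f_R:U\to f_R(U)$ is short for large $R$, and the last assertion of Theorem~\ref{t.nash} applies.
\end{proof}

\end{document}
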